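\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{On sextic trinomials with three quadratic factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bremner and Ulas proved that no trinomial $x^6+Ax+B\in\Q[x]$ with $AB\neq0$ has reducibility type $(1,1,2,2)$ or $(2,2,2)$. Their proof depends on elliptic Chabauty computations over a cubic field. We give a short proof that can be checked entirely by hand. Three quadratic factors would produce three rational points on the curve $Y^2=X^3-3(X-1)^2$ whose $X$-coordinates have the same numerator but are not all equal. On this curve, however, the numerator of $X$ determines $X$.
\end{abstract}

\maketitle

\section{Introduction}
The standard reference for the factorization of trinomials $x^n+Ax^m+B$, $AB\neq0$, is Schinzel~\cite{Sch}. Bremner and Ulas~\cite{BU} call the list of degrees of the irreducible factors over $\Q$ the {\it reducibility type}, and ask which types occur. For instance, the binomials
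\begin{align*}
x^6-1&=(x-1)(x+1)(x^2+x+1)(x^2-x+1),\\
x^6+27&=(x^2+3)(x^2+3x+3)(x^2-3x+3)
\end{align*}
have types $(1,1,2,2)$ and $(2,2,2)$, and Theorem 4.2 of \cite{BU} says that neither type occurs for a trinomial $x^6+Ax+B$. That paper treats many pairs $(n,m)$ separately and does not name a main theorem. We take Theorem 4.2 as its central result, since it is the one step of the classification up to degree six that requires all the rational points on a curve of genus 2. The results of \cite{BU} in higher degree concern other curves and are not considered here.

The curve of genus 2 in question has two elliptic quotients of rank 1, so the classical method of Chabauty does not apply. In \cite{BU}, a descent over a cubic field leads to four quartic curves. Two are removed by local arguments. Each of the other two requires a Mordell--Weil computation over the cubic field, followed by the elliptic Chabauty routines of Magma. We know of no other proof in the literature.

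Here we keep the symmetry between the three quadratic factors, and compare the sizes of three points on a single elliptic curve over $\Q$. The idea of comparing heights under several maps to one elliptic curve of small rank is due to Dem'janenko~\cite{Dem} and Manin~\cite{Man}. It has been applied to families of curves of genus 2 by Kulesz~\cite{Kul}, by Kulesz, Matera and Schost~\cite{KMS}, and by Stoll in the appendix to \cite{CVV}. It normally gives a height bound, after which a finite search remains. In our case a suitable coordinate makes three numerators exactly equal, and neither canonical heights nor a search are needed.

\section{Reducibility type of sextic trinomials}
Throughout, $E$ denotes the elliptic curve
\[ E:\; Y^2=F(X),\qquad F(X)=X^3-3(X-1)^2. \]
The only property of $E$ used in this section is Corollary \ref{num} below: {\it if the $X$-coordinates of two finite points of $E(\Q)$ have the same numerator in lowest terms, then they are equal.}

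\begin{thm}\label{main}
If $x^6+Ax+B$ is a product of three quadratics in $\Q[x]$, irreducible or not, then $A=0$. In particular, the reducibility types $(1,1,2,2)$ and $(2,2,2)$ do not occur when $AB\neq0$.
\end{thm}

\begin{proof}
Write $x^6+Ax+B=(x^2+ax+p)(x^2+bx+q)(x^2+cx+r)$, and put
\[ N=-(ab+bc+ca),\qquad e=abc. \]
The vanishing of the coefficients of $x^5$, $x^4$, $x^3$, $x^2$ gives in turn
\begin{gather*}
a+b+c=0,\qquad p+q+r=N,\qquad ap+bq+cr=e,\\
pbc+qca+rab=-(pq+qr+rp).
\end{gather*}
These relations determine the scalar products of the rows of the matrix
\[ R=\begin{pmatrix}1&1&1\\ a&b&c\\ p-bc&q-ca&r-ab\end{pmatrix},
\quad\mbox{namely}\quad
RR^{t}=\begin{pmatrix}3&0&2N\\ 0&2N&-2e\\ 2N&-2e&2N^2\end{pmatrix}. \]
(The last entry is $(p+q+r)^2+(ab+bc+ca)^2$, by the first and fourth relations.) Hence $(\det R)^2=4(N^3-3e^2)$, and so
\begin{equation}\label{sym}
a+b+c=0,\qquad N^3-3(abc)^2=\square.
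\end{equation}

We claim that every rational solution of (\ref{sym}) has $abc=0$. Suppose not. By homogeneity we may take $a,b,c$ to be integers without common factor, and they are then coprime in pairs because their sum is zero. Since
\[ N=a^2-bc=b^2-ca=c^2-ab, \]
the fractions $N/a^2$, $N/b^2$, $N/c^2$ are in lowest terms. Each is the $X$-coordinate of a rational point of $E$, for
\[ F\Big(\frac{N}{a^2}\Big)=\frac{N^3-3a^2(N-a^2)^2}{a^6}=\frac{N^3-3(abc)^2}{a^6}=\square, \]
and likewise with $b$ or $c$ in place of $a$. Corollary \ref{num} now gives $a^2=b^2=c^2$. But then $a+b+c$ is an odd multiple of $a$, and is not zero. This proves the claim.

By symmetry we may assume $c=0$. Then $b=-a$, and the relation $ap+bq+cr=e$ becomes $a(p-q)=0$. Therefore
\[ A=aqr+brp+cpq=ar(q-p)=0. \qedhere \]
\end{proof}

The claim also recovers the rational points on the curve of genus 2 used in \cite{BU}.

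\begin{cor}
If $s,t\in\Q$ and $s^6-3s^4t^2+51s^2t^4+15t^6=\square$, then $t=0$ or $s=\pm t$.
\end{cor}

\begin{proof}
The equation is (\ref{sym}) for $(a,b,c)=(2t,\,s-t,\,-s-t)$.
\end{proof}

\section{Rational points on the elliptic curve}
For a finite point $P=(X,Y)$ of $E(\Q)$, write $X=M/D$ in lowest terms with $D>0$, and set $M(P)=M$. For the point at infinity $O$, take $(M,D)=(1,0)$. As $F'(X)=3(X-1)^2+3$ is positive and $F(2/3)<0$, every finite point has $X>2/3$. Thus
\begin{equation}\label{real}
M\geq1,\qquad 0\leq D<3M/2.
\end{equation}
Let $G=(1,1)\in E(\Q)$. The point $2G$ has $X=13/4$.

\begin{thm}\label{add}
For every $P\in E(\Q)$ we have $M(P+G)\,M(P-G)=M^2+12D^2$.
\end{thm}

\begin{proof}
Both sides equal $1$ for $P=O$, and $13$ for $P=\pm G$. For any other point, the addition law shows that $P\pm G$ have $X$-coordinates
\[ X_{\pm}=\Big(\frac{Y\mp1}{X-1}\Big)^2+2-X=\frac{X^2+X\mp2Y}{(X-1)^2}. \]
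Since $(X^2+X)^2-4F(X)=(X-1)^2(X^2+12)$, these are the two roots of
\[ (M-D)^2\,T^2-2M(M+D)\,T+(M^2+12D^2). \]
This polynomial is primitive. Indeed, a prime dividing $M-D$ does not divide $M$, and modulo that prime the other two coefficients are $-4M^2$ and $13M^2$, which cannot both vanish. By Gauss's Lemma the polynomial equals $(D_+T-M_+)(D_-T-M_-)$, where $X_\pm=M_\pm/D_\pm$ in lowest terms. Now compare constant terms.
\end{proof}

Under $X=x+1$ the curve $E$ becomes $y^2=x^3+3x+1$. Its rank and generator are quoted in the proof of \cite[Theorem 4.1]{BU}, in connection with type $(1,2,3)$, so the next statement is not new. To keep the argument free of machine computation we prove it, by carrying out the usual proof of Mordell's theorem with explicit constants.

\begin{thm}\label{gen}
The group $E(\Q)$ is generated by $G$.
\end{thm}

\begin{proof}
The polynomial $F=X^3-3X^2+6X-3$ is Eisenstein at $3$ and has discriminant $-135=-3^3\cdot5$. At a finite rational point we have, as usual, $D=d^2$ and $Y=y/d^3$ with $d,y\in\Z$. Thus
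\[ y^2=M^3-3d^2(M-D)^2,\quad\mbox{and we put}\quad W=D^2F'(X)=3\big((M-D)^2+D^2\big). \]

\smallskip\noindent
{\it Step I: $M$ is odd and $\gcd(W,2y)=1$.}
If $2\mid M$ then $y^2\equiv-3\pmod 8$, and if $3\mid M$ then $y^2\equiv-3\pmod 9$. Both are impossible, so $M$ and $W$ are odd and $3\nmid y$. Suppose a prime $\ell\geq5$ divides $y$ and $W$. Then $\ell\nmid D$, since otherwise $\ell\mid M$, and so $X$ is a repeated root of $F$ modulo $\ell$. This forces $\ell=5$. As $F\equiv(X-2)(X-3)^2\pmod5$, we get $X\equiv3\pmod5$. But $F(3)=F'(3)=15$, whence $Y^2\equiv15\pmod{25}$, which is impossible.

\smallskip\noindent
{\it Step II: $M(2P)\geq M(P)^4/2$ for every finite point $P\in E(\Q)$.}
The $X$-coordinate of $2P$ is
\[ \frac{F'(X)^2}{4Y^2}+3-2X=\frac{W^2+4y^2(3D-2M)}{4y^2D}=\frac{M^4-12M^2D^2+24MD^3}{4y^2D}. \]
The first form of the numerator is prime to $2y$ by Step I, and the second is prime to $D$. So there is no cancellation, and
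\[ M(2P)=\tfrac59M^4+\tfrac49M(M-3D)^2(M+6D)\geq\tfrac12M^4. \]

\smallskip\noindent
{\it Step III: every rational point lies in $2E(\Q)$ or in $G+2E(\Q)$.}
Let $\theta$ be the real root of $F$, and let $K=\Q(\theta)$. We use the standard fact that
\[ \mu:E(\Q)\to K^*/K^{*2},\qquad O\mapsto1,\quad (X,Y)\mapsto X-\theta, \]
is a homomorphism with kernel $2E(\Q)$; see Cassels~\cite[\S15]{Cas}.

The discriminant of $F$ and the Eisenstein property show that $K$ has ring of integers $\Z[\theta]$. Minkowski's bound is $8\sqrt{135}/(9\pi)<4$, the prime $2$ is inert, and $(3)=(\theta)^3$. Hence every ideal is principal. Since $K$ has just one real embedding, Dirichlet's theorem shows that the positive units form an infinite cyclic group.

Write $F(T)=(T-\theta)H(T)$, so that $y^2=(M-D\theta)\cdot D^2H(X)$ in $\Z[\theta]$. The second factor is congruent to $W$ modulo the first, so the two are coprime by Step I. Also $M-D\theta>0$, because $F(X)>0$. It follows that $M-D\theta=d^2(X-\theta)$ is a positive unit times a square, and the image of $\mu$ has at most two elements. Finally, $\mu(G)=1-\theta$ is not a square: the homomorphism $\Z[\theta]\to\Z/5\Z$ with $\theta\mapsto3$ sends it to the non-residue $3$.

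\smallskip\noindent
{\it Step IV: descent.}
Suppose there are rational points outside $\Z G$, and choose one, $P$, with $M=M(P)$ least. By Theorem \ref{add} and (\ref{real}) we have $M(P+G)M(P-G)<28M^2$. So one of the points $P\pm G$, say $P'$, has $M(P')<6M$. By Step III, one of $P,P'$ equals $2Q$ with $Q\in E(\Q)$. Clearly $Q\notin\Z G$, so minimality and Step II give
\[ M^4\leq M(Q)^4\leq2M(2Q)<12M. \]
As $M$ is odd, $M=1$. Then $D=1$ by (\ref{real}), so $P=\pm G$, a contradiction.
\end{proof}

\begin{cor}\label{num}
If $P,Q$ are finite points of $E(\Q)$ with $M(P)=M(Q)$, then $P=\pm Q$.
\end{cor}

\begin{proof}
Put $M_n=M(nG)=M(-nG)$. Theorem \ref{add} gives $M_{n+1}M_{n-1}\geq M_n^2$, so the ratios $M_{n+1}/M_n$ do not decrease. Since $M_2/M_1=13$, we have $M_1<M_2<M_3<\cdots$. By Theorem \ref{gen}, every finite rational point is $\pm nG$ for some $n\geq1$.
\end{proof}

\section{Concluding remarks}
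The points with $X$-coordinates $N/a^2$, $N/b^2$, $N/c^2$ are the images of one point of the curve (\ref{sym}) under three maps to $E$. This is the setting of the Dem'janenko--Manin method. On the model $y^2=x^3+3x+1$ the same points have $x=-bc/a^2$, $-ca/b^2$, $-ab/c^2$, and their naive heights are only comparable. The translation $X=x+1$ replaces this comparison by an equality of numerators.

The field $K$ is the cubic field that appears in \cite{BU}. Here it serves only to confirm the known group $E(\Q)$, and no group of points over $K$ is computed. For a reader who accepts Theorem \ref{gen} as known, the whole argument consists of the proofs of Theorem \ref{main}, Theorem \ref{add} and Corollary \ref{num}.

\begin{thebibliography}{9}

\bibitem{BU} A. Bremner and M. Ulas, {\it On the reducibility type of trinomials}, Acta Arith. 153 (2012), 349--372. Theorem numbers refer to arXiv:1112.4267.

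\bibitem{Cas} J. W. S. Cassels, {\it Lectures on Elliptic Curves}, London Math. Soc. Student Texts 24, Cambridge University Press, 1991.

\bibitem{CVV} S. Checcoli, F. Veneziano and E. Viada, {\it The explicit Mordell Conjecture for families of curves}, with an appendix by M. Stoll, arXiv:1602.04097.

\bibitem{Dem} V. A. Dem'janenko, {\it Rational points of a class of algebraic curves}, Amer. Math. Soc. Transl. (2) 66 (1968), 246--272.

\bibitem{Kul} L. Kulesz, {\it Application de la m\'ethode de Dem'janenko--Manin \`a certaines familles de courbes de genre 2 et 3}, J. Number Theory 76 (1999), 130--146.

\bibitem{KMS} L. Kulesz, G. Matera and \'E. Schost, {\it Uniform bounds on the number of rational points of a family of curves of genus 2}, J. Number Theory 108 (2004), 241--267.

\bibitem{Man} Yu. I. Manin, {\it The $p$-torsion of elliptic curves is uniformly bounded}, Izv. Akad. Nauk SSSR Ser. Mat. 33 (1969), 459--465.

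\bibitem{Sch} A. Schinzel, {\it On reducible trinomials}, Dissertationes Math. 329 (1993); errata, Acta Arith. 73 (1995), 399--400.

\end{thebibliography}
\end{document}
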